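\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}[section]
\numberwithin{equation}{section}

\newcommand{\HH}{\mathcal H}
\newcommand{\NN}{\mathcal N}
\newcommand{\AT}{\mathfrak A}
\newcommand{\R}{\mathbb R}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\dist}{dist}

\title{A short proof of the attractor theorem for extensible beams with degenerate nonlocal damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the main theorem of Gomes Tavares, Jorge Silva, Narciso and Vicente on global attractors for extensible beams with degenerate energy damping and a critical source. A sequence of solutions is compared with its own weak limit, and this comparison uses only that the damping coefficient is a bounded nonnegative scalar. No monotonicity inequality, Nakao-type lemma or abstract compactness criterion is needed. The proof also covers every damping exponent $q>0$ and the endpoint $\alpha=1$. Two side assertions of the original statement are false as printed. We disprove them and prove corrected versions.
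\end{abstract}

\noindent{\bf 2020 MSC:} 35B40; 35B41; 35L76; 37L30.

{\footnotesize\tableofcontents}

\section{Introduction}

This note concerns the long-time behavior of the beam equation
\begin{equation}\label{P}
\left\{\begin{array}{l}
u_{tt}+\kappa Au+A_1u+f(u)+\gamma\big(\|A^\alpha u\|^2+\|u_t\|^2\big)^q\,u_t=\lambda h,\quad t>0,\medskip\\
(u(0),u_t(0))=U_0,
\end{array}\right.
\end{equation}
in $L^2(\Omega)$. Here $A=-\Delta$, $A_1=\Delta^2$, $\lambda\in[0,1]$, and $f$ may have critical growth. The main theorem of Gomes Tavares, Jorge Silva, Narciso and Vicente \cite[Theorem 5.1]{GJNV} provides compact global attractors for $q\ge1/2$ and $0\le\alpha<1$. It also describes their structure and their dependence on $\lambda$.

\subsection{The result and the method}

Theorem \ref{main} below recovers that result for all $q>0$ and $0\le\alpha\le1$, under a weaker sign condition on $f$. The difficult point is asymptotic compactness. Let $W_j$ be the difference between a bounded sequence of solutions and its weak limit. Three observations suffice.
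\begin{enumerate}
\item In the limit $j\to\infty$, the energy of $W_j$ does not increase in time. Its final value is therefore at most its time average.
\item In the same limit, half of this average is kinetic energy.
\item The kinetic energy has a small average over long time intervals, by the energy identity.
\end{enumerate}

Two assertions of \cite[Theorem 5.1]{GJNV} need correction. Inequality (5.2) there bounds the norm on the attractor by the largest norm of an equilibrium. This can fail, and the valid bound is the one for the energy. Item (I.5) there claims two equilibria for every $\lambda$, but the hypotheses of \cite{GJNV} allow only one when $\lambda=0$. Both failures are proved in Appendix \ref{app-counter}. Theorem \ref{main} contains the energy bound, and a multiplicity result for the model source considered in \cite[Lemma 4.7]{GJNV}. Every other assertion is proved as stated.

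\subsection{Earlier proofs and the origin of the ideas}

The proof in \cite{GJNV} obtains an absorbing set by Nakao's method. It then estimates the difference of two solutions, which requires comparing their damping coefficients. That estimate is combined with a generalized Nakao lemma, an iterated limit for the source, and a compactness criterion from \cite{CL}; see \cite[Propositions 4.1, 4.8, 4.9 and 4.11]{GJNV}. The endpoint $\alpha=1$ was reached in \cite{GJLN} by adding nonlinear multipliers, as recounted in \cite{VN}. The recent papers \cite{VN,LLN} on related wave models also go through estimates for differences of solutions, with $1/2\le q\le2$. For other wave models, \cite{ZZT} uses the strong monotonicity of $v\mapsto\|v\|^{2q}v$, and \cite{TYXZ} uses a splitting of the semigroup and Strichartz estimates.

The compactness proof below uses none of these devices, but it has clear antecedents. Passing from weak to strong convergence through an energy identity is Ball's method \cite{Ball}. Averaging over the initial time, and handling a critical source through its primitive, are ideas of Khanmamedov \cite{Kh}. Time-averaged energies are also compared in \cite{LMZ}, and equipartition of energy is classical. The simplification here is to regard the weak limit as a solution of a \emph{linear} equation whose right-hand side is never identified. In this way no two damping coefficients have to be compared.

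The remaining arguments are standard and are included for completeness. The gradient structure replaces the absorbing set, as in \cite{Hale,VN}. The decay rate comes from a perturbed energy of Haraux--Zuazua type \cite{HZ}. The Baire argument for continuity in $\lambda$ is that of Hoang, Olson and Robinson \cite{HOR}. No result of \cite{GJNV} is used.

\medskip\noindent The text is arranged as follows.
\begin{itemize}
\item[-] Sections \ref{sec-model} and \ref{sec-wp} set up the problem and its semigroup.
\item[-] Section \ref{sec-tech} proves the key inequality, and Section \ref{sec-main} the theorem.
\item[-] Appendix \ref{app-counter} gives the counterexamples, which the proof does not use.
\item[-] Appendix \ref{app-facts} fixes the terminology.
\end{itemize}

\section{The model and its abstract setting}\label{sec-model}

Equation \eqref{P} describes a beam or plate whose friction depends on its current energy, a mechanism proposed for flight structures in \cite{BT}.

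Let $\Omega\subset\R^n$ be a smooth bounded domain and $H=L^2(\Omega)$, with product $(\cdot,\cdot)$ and norm $\|\cdot\|$. Let $A=-\Delta$ with Dirichlet conditions. Let $A_1=\Delta^2$ with clamped or hinged conditions, and denote its eigenvalues by $0<\sigma_1\le\sigma_2\le\cdots$. The space $V=\mathcal D(A_1^{1/2})$ is $H_0^2(\Omega)$ or $H^2(\Omega)\cap H_0^1(\Omega)$, respectively. It embeds continuously in $\mathcal D(A)$ and compactly in $H$. For $\kappa\ge0$ put $L=A_1+\kappa A$, $\HH=V\times H$, and
\[
\|u\|_V^2=\|A_1^{1/2}u\|^2+\kappa\|A^{1/2}u\|^2\ge\sigma_1\|u\|^2,
\qquad
\|(u,v)\|_\HH^2=\|u\|_V^2+\|v\|^2 .
\]
This norm is equivalent to the one in \cite{GJNV}, and equal to it if $\kappa=0$.

The operator $\mathcal A(u,v)=(v,-Lu)$ generates a unitary group on $\HH$. The (mild) solution of $u_{tt}+Lu=g$ with initial value $U_0$ is
\begin{equation}\label{duhamel}
U(t)=(u(t),v(t))=e^{t\mathcal A}U_0+\int_0^te^{(t-s)\mathcal A}(0,g(s))\,ds .
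\end{equation}
The map $(U_0,g)\mapsto U$ is linear and bounded from $\HH\times L^2(0,T;H)$ to $C([0,T];\HH)$. Moreover $u\in C^1([0,T];H)$, $u_t=v$, and for $0\le s\le t\le T$,
\begin{align}
\Big[\tfrac12\|U\|_\HH^2\Big]_s^t&=\int_s^t(g,v)\,d\tau,\label{id1}\\
\Big[(u,v)\Big]_s^t&=\int_s^t\big(\|v\|^2-\|u\|_V^2+(g,u)\big)\,d\tau.\label{id2}
\end{align}
These facts are elementary when the data involve finitely many eigenfunctions of $L$, and they extend by density.

\section{Well-posedness and the solution semigroup}\label{sec-wp}

Write $\widehat f(s)=\int_0^sf$. The following hypotheses are in force throughout.

\begin{assumption}\label{ass}
We have $\gamma,q>0$, $\kappa\ge0$, $\alpha,\lambda\in[0,1]$ and $h\in H$. The function $f\in C^1(\R)$ satisfies $f(0)=0$ and
\begin{gather}
|f'(s)|\le C(1+|s|^p),\qquad p>0,\quad (n-4)p\le4,\label{f1}\\
f(s)s\ge-c_fs^2-C_f,\qquad \widehat f(s)\ge-\frac{c_f}2s^2-C_f,\label{f2}
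\end{gather}
for all $s\in\R$, where $0\le c_f<\sigma_1$ and $C_f\ge0$.
\end{assumption}

In place of \eqref{f2}, the paper \cite{GJNV} assumes
\begin{equation}\label{old}
-C_f-\frac{c_f}2s^2\le\widehat f(s)\le f(s)s+\frac{c_f}2s^2,
\end{equation}
which implies \eqref{f2} with the same constants. Put $\omega=1-c_f/\sigma_1>0$ and, for $U=(u,v)\in\HH$,
\begin{gather*}
f_\lambda(u)=f(u)-\lambda h,\qquad F_\lambda(u)=\int_\Omega\widehat f(u)\,dx-\lambda(h,u),\\
a(U)=\gamma\big(\|A^\alpha u\|^2+\|v\|^2\big)^q,\qquad E_\lambda(U)=\tfrac12\|U\|_\HH^2+F_\lambda(u).
\end{gather*}
A solution of \eqref{P} is a continuous $U$ satisfying \eqref{duhamel} with $g=-f_\lambda(u)-a(U)v$. By \eqref{f2} and Young's inequality, there is $K$ independent of $\lambda$ such that
\begin{equation}\label{coercive}
E_\lambda(U)\ge\frac\omega4\|U\|_\HH^2-K .
\end{equation}

\begin{lemma}[The Source]\label{source}\leavevmode
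\begin{enumerate}[label={\rm(\alph*)}]
\item The map $f_\lambda:V\to H$ is Lipschitz on bounded sets.
\item If $u\in C([0,T];V)\cap C^1([0,T];H)$, then $\frac d{dt}F_\lambda(u)=(f_\lambda(u),u_t)$.
\item If $u_j\wto u$ in $V$, then $F_\lambda(u_j)\to F_\lambda(u)$, and $f_\lambda(u_j)\wto f_\lambda(u)$ in $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from \eqref{f1}, H\"older's inequality and $V\hookrightarrow L^{2p+2}(\Omega)$. Together with
\[
F_\lambda(\tilde u)-F_\lambda(u)=\int_0^1\big(f_\lambda(u+\theta(\tilde u-u)),\tilde u-u\big)\,d\theta,
\]
it gives (b). It also gives $|F_\lambda(\tilde u)-F_\lambda(u)|\le C\|\tilde u-u\|$ on bounded subsets of $V$. In (c) we have $u_j\to u$ in $H$, so $F_\lambda(u_j)\to F_\lambda(u)$. Finally, $f(u_j)$ is bounded in $H$ and tends to $f(u)$ in measure, hence weakly in $H$.
\end{proof}

\begin{proposition}[Well-Posedness]\label{wp}
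For each $U_0\in\HH$, problem \eqref{P} has a unique global solution $U(t)=S_\lambda(t)U_0$, and
\begin{equation}\label{energy}
\frac d{dt}E_\lambda(U)=-a(U)\|u_t\|^2\le-\gamma\|u_t\|^{2q+2}.
\end{equation}
If $B\subset\HH$ is bounded, then for $U_0,\tilde U_0\in B$, $\lambda,\mu\in[0,1]$ and $t\ge0$,
\begin{gather}
\|U(t)\|_\HH\le C_B,\qquad \int_0^\infty\|u_t\|^{2q+2}\,d\tau\le C_B,\label{bounds}\\
\|S_\lambda(t)U_0-S_\mu(t)\tilde U_0\|_\HH\le e^{C_Bt}\big(\|U_0-\tilde U_0\|_\HH+t|\lambda-\mu|\,\|h\|\big).\label{lip}
\end{gather}
\end{proposition}

\begin{proof}
The expression $N=(\|A^\alpha u\|^2+\|v\|^2)^{1/2}$ is a continuous norm on $\HH$. For two states with $N\ge\tilde N$, the bound $\|\tilde v\|\le\tilde N$ gives
\[
\|N^{2q}v-\tilde N^{2q}\tilde v\|\le N^{2q}\|v-\tilde v\|+N^{2q+1}-\tilde N^{2q+1}.
\]
Thus $U\mapsto f_\lambda(u)+a(U)v$ is Lipschitz on bounded sets. The contraction principle gives a unique solution, which continues as long as it stays bounded \cite[Theorem 6.1.4]{Pazy}. Identity \eqref{id1} and Lemma \ref{source}(b) give \eqref{energy}. Since $E_\lambda$ is bounded on $B$ uniformly in $\lambda$, \eqref{coercive} and \eqref{energy} give global existence and \eqref{bounds}. Gronwall's lemma applied to \eqref{duhamel} gives \eqref{lip}.
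\end{proof}

\section{Technical results}\label{sec-tech}

In this section $\lambda$ is fixed.

\subsection{Distance to the weak limit}

\begin{proposition}[Key Inequality]\label{key}
Let $T>0$, and let $U_j=(u_j,v_j)$ be solutions of \eqref{P} with bounded initial data. If $U_j(T)\wto Z$ in $\HH$, then
\[
\liminf_{j\to\infty}\|U_j(T)-Z\|_\HH^2\le\sup_j\,\frac2T\int_0^T\|v_j\|^2\,dt .
\]
\end{proposition}

\begin{proof}
By \eqref{bounds}, the scalars $a_j(t)=a(U_j(t))\ge0$ are uniformly bounded, and $g_j=-f_\lambda(u_j)-a_jv_j$ is bounded in $L^2(0,T;H)$. It is enough to prove the inequality for a subsequence. So assume $U_j(0)\wto U_0$ and $g_j\wto g$.

Let $U=(u,v)$ be the solution \eqref{duhamel} of the linear problem with data $(U_0,g)$. Then $W_j=(w_j,z_j):=U_j-U$ solves the linear problem with right-hand side $g_j-g$, and is bounded in $C([0,T];\HH)$. Bounded linear maps preserve weak convergence, so $W_j(t)\wto0$ for every $t$. In particular $U(T)=Z$, and
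\begin{equation}\label{weak}
w_j(t)\to0\ \text{ and }\ z_j(t)\wto0\ \text{ in }H,\qquad 0\le t\le T .
\end{equation}
Limits of time integrals below are taken by dominated convergence.

\smallskip\noindent{\it Step 1. The energy of $W_j$ does not increase in the limit.}
Fix $s\in[0,T]$. Apply \eqref{id1} to $W_j$ and write $v_j=z_j+v$:
\[
\Big[\tfrac12\|W_j\|_\HH^2\Big]_s^T=-\int_s^Ta_j\|z_j\|^2\,dt-\int_s^T\big\{a_j\cdot(v,z_j)+(g,z_j)\big\}\,dt-\int_s^T(f_\lambda(u_j),z_j)\,dt .
\]
The first integral is nonnegative. The second tends to $0$ by \eqref{weak}, because the $a_j$ are bounded scalars. By Lemma \ref{source}(b),(c), the third equals
\[
\big[F_\lambda(u_j)\big]_s^T-\int_s^T(f_\lambda(u_j),v)\,dt\ \longrightarrow\ \big[F_\lambda(u)\big]_s^T-\int_s^T(f_\lambda(u),v)\,dt=0 .
\]
Hence $\liminf_j\|W_j(T)\|_\HH^2\le\liminf_j\|W_j(s)\|_\HH^2$. Integration in $s$ and Fatou's lemma give
\begin{equation}\label{step1}
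T\liminf_j\|W_j(T)\|_\HH^2\le\liminf_j\int_0^T\|W_j\|_\HH^2\,dt .
\end{equation}

\smallskip\noindent{\it Step 2. Equipartition.}
By \eqref{id2} and \eqref{weak},
\[
\int_0^T\big(\|w_j\|_V^2-\|z_j\|^2\big)\,dt=\int_0^T(g_j-g,w_j)\,dt-\big[(w_j,z_j)\big]_0^T\ \longrightarrow\ 0 .
\]
Since $\|z_j\|^2\le\|v_j\|^2-2(v,z_j)$, it follows that
\[
\int_0^T\|W_j\|_\HH^2\,dt=2\int_0^T\|z_j\|^2\,dt+o(1)\le2\int_0^T\|v_j\|^2\,dt+o(1).
\]
Inserting this in \eqref{step1} finishes the proof.
\end{proof}

\begin{corollary}[Compactness]\label{compact}
If $(Y_j)$ is bounded in $\HH$ and $t_j\to\infty$, then $Z_j=S_\lambda(t_j)Y_j$ has a convergent subsequence.
\end{corollary}

\begin{proof}
By \eqref{bounds} we may assume $Z_j\wto Z$. Given $T>0$, apply Proposition \ref{key} to $U_j(t)=S_\lambda(t_j-T+t)Y_j$, for those $j$ with $t_j\ge T$. H\"older's inequality and \eqref{bounds} give
\[
\liminf_j\|Z_j-Z\|_\HH^2\le2\,(C/T)^{1/(q+1)},
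\]
with $C$ independent of $T$. Let $T\to\infty$.
\end{proof}

\subsection{Stationary solutions and gradient property}

The fixed points of the semigroup form the closed set
\[
\NN_\lambda=\{(u,0)\in\HH:\ \kappa Au+A_1u+f(u)=\lambda h\}.
\]
Testing this equation with $u$ gives $\omega\|u\|_V^2\le C_f|\Omega|+\|h\|\,\|u\|$. Thus $\NN_\lambda$ is bounded, uniformly in $\lambda$.

\begin{lemma}[Invariance Principle]\label{lasalle}
Every solution satisfies $\dist(U(t),\NN_\lambda)\to0$ as $t\to+\infty$. For a bounded full trajectory the same holds as $t\to-\infty$, and $E_\lambda(U(0))\le\sup_{\NN_\lambda}E_\lambda$.
\end{lemma}

\begin{proof}
In the time direction considered, the bounded monotone function $E_\lambda(U(t))$ has a limit $\ell$. If $t_j\to+\infty$, write $U(t_j)=S_\lambda(t_j)U(0)$. If $t_j\to-\infty$, write $U(t_j)=S_\lambda(j)U(t_j-j)$. In either case Corollary \ref{compact} gives a subsequence with $U(t_j)\to Z$. Then
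\[
E_\lambda(S_\lambda(t)Z)=\lim_jE_\lambda(U(t_j+t))=\ell,\qquad t\ge0,
\]
so $Z\in\NN_\lambda$ by \eqref{energy}. In the backward case we also have $E_\lambda(U(0))\le\ell=E_\lambda(Z)$.
\end{proof}

\section{Long-time dynamics}\label{sec-main}

The items below are numbered as in \cite[Theorem 5.1]{GJNV}. The two corrected assertions are \eqref{upper} and \ref{I5}.

\begin{theorem}\label{main}
Under Assumption \ref{ass}, the following statements hold.
\begin{enumerate}[label={\rm({\bf I.\arabic*})}]
\item\label{I1} {\bf Asymptotic Compactness.} Each system $(\HH,S_\lambda(t))$, $\lambda\in[0,1]$, is asymptotically smooth and asymptotically compact.

\item\label{I2} {\bf Attractors.} It has a compact connected global attractor $\AT_\lambda$.

\item\label{I3} {\bf Structure.} $\AT_\lambda=\mathbf M^u(\NN_\lambda)$.

\item\label{I4} {\bf Equilibria.} Every solution approaches $\NN_\lambda$ as $t\to+\infty$, and $\NN_\lambda$ is the global minimal attractor. Moreover,
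\begin{equation}\label{upper}
\frac\omega4\,\sup_{U\in\AT_\lambda}\|U\|_\HH^2-K\le\sup_{\AT_\lambda}E_\lambda=\sup_{\NN_\lambda}E_\lambda .
\end{equation}

\item\label{I5} {\bf Non-triviality.} Let $f(s)=|s|^\delta s-\sigma|s|^rs$, with $0<r<\delta\le p$ and $\sigma$ sufficiently large. If $h=0$, or if $\|h\|$ is small enough in terms of $\sigma$, then $\NN_\lambda$ has at least two points for every $\lambda\in[0,1]$.

\item\label{I6} {\bf Triviality.} If $\lambda h=0$ and $C_f=0$, then $\AT_\lambda=\{(0,0)\}$. For each bounded $B\subset\HH$ there are $C_B,c_B,\hat c_B>0$ with
\[
\sup_{U_0\in B}\|S_\lambda(t)U_0\|_\HH\le C_B\,(c_B+q\,\hat c_B\,t)^{-1/(2q)},\qquad t\ge0 .
\]

\item\label{I7} {\bf Upper Semicontinuity.} For every $\lambda_0\in[0,1]$, we have $\dist_\HH(\AT_\lambda,\AT_{\lambda_0})\to0$ as $\lambda\to\lambda_0$.

\item\label{I8} {\bf Residual Continuity.} The map $\lambda\mapsto\AT_\lambda$ is continuous in the Hausdorff metric at each point of a residual, hence dense, subset of $[0,1]$.
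\end{enumerate}
\end{theorem}

\begin{proof}
Let $\AT_\lambda$ be the union of all bounded full trajectories. It contains $\NN_\lambda$, and $S_\lambda(t)\AT_\lambda=\AT_\lambda$. Lemma \ref{lasalle} and \eqref{coercive} give \eqref{upper}. Consequently all the sets $\AT_\lambda$ lie in one ball $\mathcal B\subset\HH$.

\smallskip\noindent\ref{I1}--\ref{I2}
Let $B$ be bounded, $Y_j\in B$ and $t_j\to\infty$. By Corollary \ref{compact} and a diagonal argument, a subsequence satisfies $S_\lambda(t_j-m)Y_j\to Z_m$ for all $m=0,1,\dots$ Since $S_\lambda(1)Z_{m+1}=Z_m$, these points lie on a full trajectory, which is bounded by \eqref{bounds}. So every sequence $S_\lambda(t_j)Y_j$ has a subsequence converging to a point of $\AT_\lambda$.

It follows that $\AT_\lambda$ is nonempty and attracts $B$. Taking $B=\AT_\lambda$ and using invariance shows that $\AT_\lambda$ is compact. If $B$ is positively invariant, the limits lie in $\overline B$, so the compact set $\AT_\lambda\cap\overline B$ attracts $B$. Finally, the connected sets $S_\lambda(t)\mathcal B$ contain $\AT_\lambda$ and eventually lie in any neighborhood of it. Hence $\AT_\lambda$ cannot split into two disjoint nonempty compact sets.

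\smallskip\noindent\ref{I3}
Lemma \ref{lasalle} gives $\AT_\lambda\subset\mathbf M^u(\NN_\lambda)$. Conversely, a full trajectory that approaches $\NN_\lambda$ as $t\to-\infty$ is bounded near $-\infty$, and then on $\R$ by \eqref{bounds}.

\smallskip\noindent\ref{I4}
Convergence is Lemma \ref{lasalle}, and \eqref{upper} was proved above. Minimality holds because a closed set attracting every point contains every fixed point.

\smallskip\noindent\ref{I5}
This $f$ satisfies Assumption \ref{ass} with $c_f=0$. The functional $I_\lambda(u)=E_\lambda(u,0)$ is coercive and, by Lemma \ref{source}(c), sequentially weakly lower semicontinuous. Its local minimizers are equilibria.

Fix $u_*\in V\setminus\{0\}$. For large $\sigma$ we have $I_0(u_*)<0$. Since $r>0$, we also have $I_0(u)\ge\frac14\|u\|_V^2$ on a small closed ball $D\subset V$ centered at $0$. If $\|h\|$ is small, then for all $\lambda$,
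\[
I_\lambda>0=I_\lambda(0)\ \text{ on }\partial D,\qquad I_\lambda(u_*)<\inf_DI_\lambda .
\]
Thus $I_\lambda$ has a local minimizer in the interior of $D$ and a global minimizer outside $D$.

\smallskip\noindent\ref{I6}
Write $E=E_\lambda(U(t))$, and let $\Psi=(u,u_t)$ be the scalar product in $H$. Constants may depend on $B$. From \eqref{f2}, $f(0)=0$ and Lemma \ref{source}(a), we get $\frac\omega2\|U\|_\HH^2\le E\le C\|U\|_\HH^2$, and so $|\Psi|\le CE$. By \eqref{id2},
\[
\Psi'\le\|u_t\|^2-\omega\|u\|_V^2+a(U)|\Psi|\le C\|u_t\|^2-2cE
\]
for some $c>0$. While $E>0$, put $\Phi=E+\varepsilon E^q\Psi$. For small $\varepsilon=\varepsilon(B)$ we have $E/2\le\Phi\le2E$ and $1+\varepsilon qE^{q-1}\Psi\ge1/2$. Then \eqref{energy} and Young's inequality give
\begin{align*}
\Phi'&\le-\frac\gamma2\|u_t\|^{2q+2}+\varepsilon E^q\big(C\|u_t\|^2-2cE\big)\\
&\le\Big(\varepsilon C'-\frac\gamma2\Big)\|u_t\|^{2q+2}-\varepsilon cE^{q+1}\le-\hat c_B\,\Phi^{q+1},
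\end{align*}
provided also $\varepsilon C'\le\gamma/2$. Hence $\Phi(t)^{-q}\ge\Phi(0)^{-q}+q\hat c_Bt$. This gives the estimate, since $\Phi(0)$ is bounded on $B$. If $E$ reaches $0$, then $U=0$ from that time on. Taking $B=\AT_\lambda$ shows that $\AT_\lambda=\{(0,0)\}$.

\smallskip\noindent\ref{I7}--\ref{I8}
Put $K_m(\lambda)=\overline{S_\lambda(m)\mathcal B}$. By \eqref{lip}, each $K_m$ is continuous in $\lambda$ for the Hausdorff metric $d$. Also $\AT_\lambda\subset K_m(\lambda)$, so attraction gives $d(K_m(\lambda),\AT_\lambda)\to0$ as $m\to\infty$. Baire's theorem (Theorem \ref{baire}) now gives \ref{I8}. For \ref{I7}, let $\lambda\to\lambda_0$ and then $m\to\infty$ in
\[
\dist_\HH(\AT_\lambda,\AT_{\lambda_0})\le d\big(K_m(\lambda),K_m(\lambda_0)\big)+d\big(K_m(\lambda_0),\AT_{\lambda_0}\big).\qedhere
\]
\end{proof}

\appendix

\section{Auxiliary proofs: the two corrections}\label{app-counter}

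\subsection{The number of equilibria}

\begin{proposition}
If $f$ satisfies Assumption \ref{ass} and \eqref{old}, then $\NN_0=\{(0,0)\}$. Thus \cite[Theorem 5.1, (I.5)]{GJNV} fails at $\lambda=0$.
\end{proposition}

\begin{proof}
Let $\phi(s)=\widehat f(s)+\frac{c_f}2s^2$. The right inequality in \eqref{old} reads $s\phi'(s)\ge\phi(s)$. So $\phi(s)/s$ is nondecreasing on each half-line, and it tends to $f(0)=0$ as $s\to0$. Therefore $\phi\ge0$. This means that \eqref{old}, and with it \eqref{f2}, holds with $C_f=0$. Now apply \ref{I6}.
\end{proof}

In particular, the source in \ref{I5} satisfies \eqref{f2} but not \eqref{old}.

\subsection{The norm bound}

Inequality (5.2) of \cite{GJNV} asserts that
\begin{equation}\label{false}
\sup_{U\in\AT_\lambda}\|U\|_\HH\le\sup_{U\in\NN_\lambda}\|U\|_\HH .
\end{equation}
It can fail because a lightly damped trajectory overshoots the outermost equilibrium.

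\begin{proposition}
Take hinged boundary conditions, $\kappa=0$, $\lambda=1$, and any $\Omega$, $q$, $\alpha$. There are $\gamma>0$, $h\in H$ and a smooth, globally Lipschitz $f$, satisfying $f(0)=0$ and \eqref{old}, for which \eqref{false} fails.
\end{proposition}

\begin{proof}
Here $A_1=A^2$, so $\sigma_1$ is simple and has an eigenfunction $\psi>0$ with $\|\psi\|=1$. Write $u=\xi\psi+y$ with $\xi\in\R$ and $y\perp\psi$. Then
\[
\|u\|_V^2=\sigma_1\xi^2+\|y\|_V^2,\qquad
Q(y):=\|y\|_V^2-\sigma_1\|y\|^2\ge(1-\sigma_1/\sigma_2)\|y\|_V^2 .
\]

\smallskip\noindent{\it Step 1. The data.}
Choose $0\le\chi\in C_c^\infty(0,\infty)$, $\chi\not\equiv0$, extended by zero to $\R$. Put
\[
b(s)=s+\int_0^s\frac{\chi'(t)}t\,dt,\qquad G(\xi)=(b(\xi\psi),\psi).
\]
Then $b(s)=s$ for $s\le0$, and integration by parts gives $b(s)\ge s$ for $s\ge0$. The function $G$ has the same two properties. For $\xi>0$,
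\[
G'(\xi)=1+\frac1\xi\,\frac d{d\xi}\int_\Omega\chi(\xi\psi)\,dx .
\]
The last integral is positive for some $\xi$ and tends to $0$ as $\xi\to\infty$. After multiplying $\chi$ by a large constant, we therefore have $G'<0$ on some interval. By Sard's theorem, $G$ takes a regular value $c>0$ on that interval. The smallest and largest roots of $G=c$ then satisfy $0<\xi_-<\xi_+$ and $G'(\xi_\pm)>0$. Fix $\varepsilon>0$ such that the two intervals $|\xi-\xi_\pm|\le\varepsilon$ are disjoint and $G'>0$ on both.

For small $\eta>0$ set
\[
f(s)=-\sigma_1s+\eta^2b(s),\qquad h=\eta^2c\,\psi,\qquad\gamma=\eta^2 .
\]
The primitive $\widehat b$ satisfies $\widehat b(s)\ge s^2/2$ and $b(s)s-\widehat b(s)=s^2/2+\chi(s)$. Hence \eqref{old} holds with $c_f=\sigma_1-\eta^2$. The energy is
\[
E_1(u,v)=\tfrac12\|v\|^2+\tfrac12Q(y)+\eta^2J(u),\qquad
J(u)=\int_\Omega\widehat b(u)\,dx-c\xi\ge\tfrac12\xi^2-c\xi .
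\]
All constants below are independent of $\eta$.

\smallskip\noindent{\it Step 2. Bounds.}
Testing the stationary equation with $u$ gives $Q(y)+\eta^2\|u\|^2\le\eta^2c\|u\|$. So $\|u\|\le c$ and $\|y\|_V=O(\eta)$. Testing with $\psi$ gives $G(\xi)=c+O(\eta)$. Therefore, as $\eta\to0$,
\begin{equation}\label{eqbound}
\sup_{\NN_1}\|U\|_\HH^2\le\sigma_1\xi_+^2+o(1),\qquad\sup_{\NN_1}E_1\le C\eta^2 .
\end{equation}
By \eqref{upper} the same energy bound holds on $\AT_1$, and thus
\begin{equation}\label{atbound}
|\xi|\le C,\qquad\|y\|_V+\|v\|\le C\eta\qquad\text{on }\AT_1 .
\end{equation}

\smallskip\noindent{\it Step 3. Two equilibria.}
Let $P(\xi)=J(\xi\psi)$, so that $P'=G-c$. Minimize $E_1(\cdot,0)$ over each of the weakly closed slabs $\{u\in V:|\xi-\xi_\pm|\le\varepsilon\}$. The minimum is at most $\eta^2P(\xi_\pm)$. A minimizer therefore has $\|y\|_V=O(\eta)$ and $P(\xi)\le P(\xi_\pm)+O(\eta)$. For small $\eta$ it lies in the interior of its slab, so it is an equilibrium. Since $\AT_1$ is connected and meets both slabs, it contains a point with $\xi=\xi_+-\varepsilon$.

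\smallskip\noindent{\it Step 4. Overshoot.}
Take a full trajectory in $\AT_1$ passing through that point at time $0$, and put $X(\tau)=\xi(\tau/\eta)$. Projecting \eqref{P} on $\psi$ and using \eqref{atbound}, we find
\[
X''=c-G(X)+O(\eta),\qquad|X|+|X'|\le C\qquad\text{on }\R .
\]
Suppose that \eqref{false} holds along a sequence $\eta\to0$. Then $X\le\xi_++o(1)$ by \eqref{eqbound}. The Arzel\`a--Ascoli theorem gives a limit with
\[
X''=c-G(X),\qquad X(0)=\xi_+-\varepsilon,\qquad X\le\xi_+\ \text{ on }\R .
\]
Reversing time if necessary, assume $X'(0)\ge0$. We have $X''(0)>0$, and $X''\ge0$ as long as $\xi_+-\varepsilon\le X\le\xi_+$. So $X$ is convex and strictly increasing on $[0,\infty)$, which contradicts $X\le\xi_+$. Hence \eqref{false} fails for all small $\eta$.
\end{proof}

\section{Terminology and Baire's theorem}\label{app-facts}

Put $\dist_\HH(B,M)=\sup_{U\in B}\dist(U,M)$. On nonempty closed bounded sets, the Hausdorff metric is $d(B,M)=\max\{\dist_\HH(B,M),\dist_\HH(M,B)\}$. Let $S(t)$ be a semigroup on $\HH$. A set $M$ \emph{attracts} $B$ if $\dist_\HH(S(t)B,M)\to0$ as $t\to\infty$.
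\begin{itemize}
\item The system is \emph{asymptotically compact} if one compact set attracts all bounded sets. It is \emph{asymptotically smooth} if each bounded positively invariant $B$ is attracted by a compact subset of $\overline B$.
\item A \emph{global attractor} is a closed bounded set $\AT$ that attracts all bounded sets and satisfies $S(t)\AT=\AT$ for $t\ge0$. The \emph{global minimal attractor} is the smallest closed, bounded, positively invariant set that attracts every point.
\item A \emph{full trajectory} is a map $U:\R\to\HH$ with $U(s+t)=S(t)U(s)$ for $s\in\R$ and $t\ge0$. The set $\mathbf M^u(\NN)$ is the union of the full trajectories with $\dist(U(t),\NN)\to0$ as $t\to-\infty$.
\end{itemize}

\begin{theorem}[{Baire; see \cite[Theorem 48.5]{Mu}}]\label{baire}
If a sequence of continuous maps from a complete metric space to a metric space converges pointwise, then the continuity points of the limit are dense. They form a $G_\delta$ set, which is therefore residual.
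\end{theorem}

\end{document}
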